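\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newlist{equivs}{enumerate}{1}
\setlist[equivs,1]{label=\textup{(\alph*)},leftmargin=0.9cm}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.9cm}

\newcommand{\defi}{\textsf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Kb}{\overline K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
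\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bG}{\mathbf G}
\newcommand{\ser}[1]{#1\langle\!\langle X\rangle\!\rangle}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Noncommutative rational series with few prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a noncommutative rational series $S$, let $\omega_S(n)$ be the number of primes dividing some nonzero coefficient at a word of length at most $n$.
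Bell and Smertnig proved Reutenauer's conjecture that $S$ is unambiguous if $\omega_S$ is bounded.
We show that $\omega_S(n)=o(n/\log n)$ suffices, over every field, and we determine all rational series with $\omega_S(n)=o(n)$.
In characteristic $0$ they are the series recognized by unambiguous weighted automata with counters.
In positive characteristic they are unambiguous, and it is even enough that the coefficients generate a multiplicative group of rank $o(n)$.
All three thresholds are optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K$ be a field and $X$ a finite non-empty alphabet.
A rational series $S=\sum_w S(w)w\in\ser K$ is called a \defi{Pólya series} if some finitely generated subgroup of $K^\times$ contains all its nonzero coefficients.
For integer coefficients this says that only finitely many primes divide a nonzero coefficient.
In one variable such series were described by Pólya \cite{Pol21}, Benzaghou \cite{Ben70}, and Bézivin \cite{Bez87}: their coefficients eventually form a merge of geometric progressions.
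The description in several noncommuting variables was conjectured by Reutenauer \cite{Reu79} and is the main result of \cite{BS21}.

\begin{theorem}[Bell--Smertnig]\label{t:bs}
A rational series over a field is a Pólya series if and only if it is recognized by an unambiguous weighted automaton.
\end{theorem}

In this paper we let the set of primes grow with the length of the word.
Fix a finitely generated, integrally closed subring $R\subseteq K$ containing the coefficients of $S$.
One may take the normalization of the ring generated by the entries of a linear representation.
We define two counting functions.
\begin{itemize}
\item $\omega_S(n)$ is the number of height-one prime ideals of $R$ that contain a nonzero coefficient $S(w)$ with $|w|\le n$.
\item $\rho_S(n)$ is the rank of the subgroup of $K^\times$ generated by these coefficients.
\end{itemize}
For $R=\Z$ the function $\omega_S$ counts ordinary prime divisors.
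Always $\rho_S(n)\le\omega_S(n)+O(1)$, and each function is bounded precisely when $S$ is a Pólya series.
Our results hold for every choice of $R$.
The first one weakens the hypothesis of Theorem~\ref{t:bs}.

\begin{theorem}\label{t:gap}
Let $K$ be a field and let $S\in\ser K$ be a rational series.
The following are equivalent.
\begin{equivs}
\item $S$ is a Pólya series.
\item $S$ is recognized by an unambiguous weighted automaton over $K$.
\item $\liminf_{n\to\infty}\omega_S(n)\log(n)/n=0$.
\item For all $x,y,x'\in X^*$ there are $M\ge1$, $c\in\Kb$, and $\lambda\in\Kb^\times$ such that $S(xy^{Mn}x')=c\lambda^n$ for all $n\ge1$.
\end{equivs}
If $\chr K>0$, they are also equivalent to
\begin{equivs}[start=5]
\item $\liminf_{n\to\infty}\rho_S(n)/n=0$.
\end{equivs}
\end{theorem}

The series $S(w)=|w|$ has $\omega_S(n)\sim n/\log n$, so in characteristic $0$ a new class of series begins at this threshold.
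Our main theorem identifies that class.

We equip a weighted automaton with finitely many integer \defi{counters}.
An edge adds constants to the counters, and it may \defi{release} some of them.
Releasing a counter multiplies the weight of the path by the value of the counter and resets the counter to zero.
Counters are never tested, so they have no influence on which paths are accepting (see Definition~\ref{d:counter}).
A polynomial is \defi{split} if it is a constant times a product of polynomials of degree one with coefficients in $\Q$.

\begin{theorem}\label{t:main}
Let $K$ be a field of characteristic $0$ and let $S\in\ser K$ be a rational series.
The following are equivalent.
\begin{equivs}
\item $\liminf_{n\to\infty}\omega_S(n)/n=0$.
\item $S$ is recognized by an unambiguous weighted automaton with counters over $K$.
\item There are a finitely generated group $G\le K^\times$ and a constant $C$ such that every nonzero $S(w)$ is an element of $G$ times a product of positive integers, each at most $C(|w|+1)$.
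\item For all words $x_0,\dots,x_k,y_1,\dots,y_k$ there are $M\ge1$, $\lambda_1,\dots,\lambda_k\in\Kb^\times$, and a split polynomial $P$ over $\Kb$ such that
\[
S(x_0y_1^{Mn_1}x_1\cdots y_k^{Mn_k}x_k)=\lambda_1^{n_1}\cdots\lambda_k^{n_k}P(n_1,\dots,n_k)\qquad\text{for all }n_1,\dots,n_k\ge1.
\]
\end{equivs}
\end{theorem}

Together, the two theorems account for every growth rate below the linear one.

\begin{corollary}\label{c:tri}
For a rational series $S$ over a field, exactly one of the following holds.
\begin{enumerate}
\item $\omega_S$ is bounded, and $S$ is recognized by an unambiguous weighted automaton.
\item $\omega_S(n)\asymp n/\log n$, and $S$ is recognized by an unambiguous weighted automaton with counters, but not by one without counters.
\item $\omega_S(n)\gg n$.
\end{enumerate}
The second case occurs only in characteristic $0$.
If $R=\Z$, the largest prime dividing a nonzero $S(w)$ with $|w|\le n$ is respectively bounded, $\asymp n$, and $\gg n\log n$.
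\end{corollary}

The linear thresholds are attained as well.
For $S(w)=|w|^2+1$, each coefficient with $|w|\le n$ has at most one prime factor exceeding $n+1$, so $\omega_S(n)\ll n$.
For $S(w)=1+\tau^{|w|}$ over $\F_p(\tau)$ we have $\rho_S(n)\le n+1$.
Both series violate the respective condition (d).
Beyond linear growth, the order of magnitude of $\omega_S$ is conjectural even for binary recurrences \cite[Conjecture 2.3]{MSS19}.
We leave one natural question open: we do not know whether $\omega_S$ can be replaced by $\rho_S$ in characteristic $0$.

Several papers have built on Theorem~\ref{t:bs}.
Bell and Smertnig \cite{BS23} used it to decide whether an automaton has an unambiguous equivalent.
Puch and Smertnig \cite{PS24} characterized finite and polynomial ambiguity arithmetically for invertible automata, again in terms of a fixed finitely generated group.
The work closest to ours is that of Guttenberg, Lhote, Shirmohammadi, and Worrell \cite{GLSW26}, who prove the equivalence of (a), (b), and (d) in Theorem~\ref{t:gap} for $K=\Q$.
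In one variable, Shparlinski \cite{Shp87} showed that the first $N$ terms of a non-degenerate integer recurrence of order at least two have $\gg N/\log N$ prime divisors.
Murty, Séguin, and Stewart \cite{MSS19} obtained $\gg N$ for binary recurrences.
Thus the case $K=\Q$ of Theorem~\ref{t:gap} is essentially a combination of \cite{GLSW26} and \cite{Shp87}.
Our contribution is Theorem~\ref{t:main}, together with Theorem~\ref{t:gap} for general fields and its condition (e).

The main work is in the two implications (a)$\,\Rightarrow\,$(d) and (d)$\,\Rightarrow\,$(b) of Theorem~\ref{t:main}.
The first needs a linear lower bound for recurrences of any order, with multiple roots allowed.
The second turns factorizations of polynomials into an automaton.
Here it is not enough to pump one factor at a time: the series $\sum_{m,n}(mn+1)a^mb^n$ satisfies (d) for $k=1$ but not for $k=2$.
Theorem~\ref{t:bs} is not used in the proofs.

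\subsection*{Notation}
We write $[a,b]$ for an interval of integers and $h$ for the absolute logarithmic Weil height.
Estimates in terms of a length $n$ or $N$ are meant for all sufficiently large values.
Matrices and linear maps act on row vectors from the right.
An \defi{affine} function always has coefficients in $\Q$.

\subsection*{Outline}
Section~\ref{s:prelim} collects definitions and two standard lemmas.
Section~\ref{s:unary} contains the estimates in one variable.
We prove (a)$\,\Rightarrow\,$(d) of Theorem~\ref{t:main} in Section~\ref{s:ad}, and (d)$\,\Rightarrow\,$(b) of both theorems in Section~\ref{s:db}, which does not depend on Sections~\ref{s:unary} and~\ref{s:ad}.
The remaining implications are in Section~\ref{s:end}.

\section{Preliminaries: automata, counters, and exponential polynomials}\label{s:prelim}

Our reference for rational series is \cite{BR11}.
A series $S$ is rational if and only if it has a \defi{linear representation} $(u,\mu,v)$, consisting of $u\in K^{1\times d}$, $v\in K^{d\times1}$, and a monoid homomorphism $\mu\colon X^*\to K^{d\times d}$ with $S(w)=u\mu(w)v$.
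If $d$ is minimal, then $u\mu(X^*)$ spans $K^{1\times d}$ and $\mu(X^*)v$ spans $K^{d\times1}$.

A \defi{weighted automaton} is a finite directed graph with edges labeled by letters, and with sets of initial and terminal states.
Edges, initial states, and terminal states carry weights in $K^\times$.
A path from an initial to a terminal state is \defi{accepting}, and its weight is the product of its initial, edge, and terminal weights.
The automaton is \defi{unambiguous} if no word labels two accepting paths.

\begin{definition}\label{d:counter}
A \defi{weighted automaton with $k$ counters} is a weighted automaton in which every edge and every terminal state carries an \defi{instruction} $(\delta,C)$, with $\delta\in\Z^k$ and $C\subseteq[1,k]$.
To execute it, one adds $\delta$ to the vector of counters, and then emits the values of the counters in $C$ and resets these counters to $0$.
Along an accepting path the counters start at $0$, and one executes the instructions of the edges in order, followed by that of the terminal state.
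The \defi{value} of the path is its weight times the product of all emitted numbers.
The automaton \defi{recognizes} $S$ if each $S(w)$ is the sum of the values of the accepting paths labeled by $w$.
\end{definition}

For $k=0$ this is the usual notion.
In characteristic $0$ one may allow $\delta\in\Q^k$: multiply all increments by a common denominator $D$, and divide the weight accompanying $(\delta,C)$ by $D^{|C|}$.
The recognized series is always rational.
Indeed, the $2^k$ products of the current value with a subset of the counters change linearly under each instruction.

\begin{example}
Let $S(a^{n_1}b\cdots a^{n_m}b)=(n_1-n_2)(n_2-n_3)\cdots(n_{m-1}-n_m)$, and let $S$ vanish on words ending in $a$.
Two counters suffice.
In the $i$-th block, each $a$ raises counter $i\bmod2$ by one.
If $i\ge2$, each $a$ also lowers the other counter by one, and the closing $b$ releases that other counter.
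Unlike the support of a Pólya series, the support of $S$ is not a regular language.
\end{example}

\begin{lemma}\label{l:easy}
We have $\rho_S(n)\le\omega_S(n)+O(1)$.
If $S$ is a Pólya series, then $\omega_S$ is bounded.
If $\chr K=0$ and $S$ satisfies \textup{(c)} of Theorem~\ref{t:main}, then $\omega_S(n)\ll n/\log n$.
\end{lemma}

\begin{proof}
Let $F$ be the quotient field of $R$.
The divisor map on $F^\times$ has kernel $R^\times$, which is finitely generated \cite[Chapter 2, \S7]{Lan83}.
This gives the first claim.
If $G$ is finitely generated, so is $G\cap F^\times$, and the divisors of its elements involve only finitely many primes.
This gives the second claim.

For the third it remains to bound the number of height-one primes containing a prime number $p$, uniformly in $p$.
For some $m\ge1$, the ring $R[1/m]$ is finite over a polynomial ring over $\Z[1/m]$.
For $p\nmid m$ the primes in question lie over the prime $(p)$ of this polynomial ring, so their number is at most the degree of the extension.
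\end{proof}

An \defi{exponential polynomial} is a sequence
\begin{equation}\label{e:exp}
s(n)=\sum_{l=1}^kP_l(n)\alpha_l^n
\end{equation}
with distinct \defi{roots} $\alpha_l\in\Kb^\times$ and nonzero polynomials $P_l$.
In positive characteristic we require the $P_l$ to be constant.
The expression is then unique.
Its \defi{order} is $\sum_l(\deg P_l+1)$, and it is \defi{non-degenerate} if no quotient of two distinct roots is a root of unity.
We define $\omega_s(N)$ and $\rho_s(N)$ as for series, using the terms with $1\le n\le N$.

Given finitely many square matrices $Y_i$, the Jordan form provides an $M\ge1$ with two properties.
The nonzero eigenvalues of the $Y_i^M$ together generate a torsion-free group, and the entries of $Y_i^{Mn}$ for $n\ge1$ are exponential polynomials with roots among these eigenvalues.
We call such an $M$ \defi{suitable}.
Its multiples are suitable too.

\begin{lemma}\label{l:spec}
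Let $k_0$ be $\Q$ or $\F_p(\tau)$, and let $B$ be a domain that is a finitely generated $k_0$-algebra.
If $\gamma_1,\dots,\gamma_r\in B^\times$ are not roots of unity, there is a $k_0$-homomorphism $B\to\overline{k_0}$ that sends no $\gamma_i$ to a root of unity.
\end{lemma}

\begin{proof}
By Noether normalization, $B$ is generated by some number $D$ of elements as a module over a polynomial ring $B_0$ over $k_0$.
The roots of unity of degree at most $D$ over $k_0$ have orders dividing some $M$.
The element $\prod_i(\gamma_i^M-1)$ is nonzero and integral over $B_0$, so it divides a nonzero $f\in B_0$.
Choose a $k_0$-rational point at which $f$ does not vanish, and extend the evaluation at this point to $B$.
The image has degree at most $D$ over $k_0$, and no $\gamma_i^M$ is sent to $1$.
\end{proof}

\section{Prime divisors in one variable}\label{s:unary}

We first prove the following estimate. Positive characteristic is treated at the end of the section, by a different method.

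\begin{proposition}\label{p:zero}
Suppose $\chr K=0$.
Let $s$ as in \eqref{e:exp} be non-degenerate, with $s(n)\in R$ for all $n\ge1$.
\begin{enumerate}
\item If $k\ge2$, or if $k=1$ and $P_1$ has a zero outside $\Q$, then $\omega_s(N)\gg N$.
\item If $k=1$ and $P_1$ is not constant, then $\omega_s(N)\gg N/\log N$.
\end{enumerate}
\end{proposition}

As in \cite{Shp87,MSS19}, we compare the size of the product of the terms with the contribution of a single prime.
We use two Diophantine results.

\begin{proposition}[Schmidt; Evertse--Schlickewei--Schmidt]\label{p:cited}\leavevmode
\begin{enumerate}
\item \textup{\cite{Sch99}} In characteristic $0$, the number of integer zeros of a nonzero non-degenerate exponential polynomial is bounded in terms of its order.
\item \textup{\cite[Theorem 2.1]{ESS02}} For every $m\ge2$ there is $\varepsilon_m>0$ with the following property.
Let $\Gamma\le(\overline\Q^\times)^m$ have finite rank $r$.
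Consider the points $(y_1z_1,\dots,y_mz_m)$ with coordinate sum $1$, where $\mathbf y\in\Gamma$, $\mathbf z\in(\overline\Q^\times)^m$, and $h(\mathbf z)\le\varepsilon_m(1+h(\mathbf y))$.
They lie in a union of proper linear subspaces whose number is bounded in terms of $m$ and $r$.
\end{enumerate}
\end{proposition}

\subsection{Number fields}\label{ss:nf}
Let $s$ be non-degenerate of order $d\ge1$ and defined over a number field $L$.
Let $\cO=\cO_L[1/m_0]$, where $m_0$ is a multiple of $2\,d!$ and of the discriminant of $L$.
We take $m_0$ such that the $P_l$ have coefficients in $\cO$, and their leading coefficients and the $\alpha_l$ are units.
For a nonzero ideal $\fa$ put $\deg\fa=\log|\cO/\fa|$.
For $0\ne\beta\in\cO$ we have $\deg\beta\cO\le[L:\Q]h(\beta)$.
Implied constants in this subsection depend only on $s$ and $\cO$.

A \defi{type} of order $t$ is a tuple $(d_1,\dots,d_k)$ with $0\le d_l\le\deg P_l+1$ and sum $t$.
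The functions of this type are the
\[
f(n)=\sum_l\sum_{j<d_l}c_{lj}n^j\alpha_l^n\qquad(c_{lj}\in\cO).
\]
We write $\fc(f)$ for the ideal generated by the $c_{lj}$.
For $\bn\in\Z^t$, Laplace expansion shows that the determinant of the $t\times t$-matrix $(n_i^j\alpha_l^{n_i})_{i,(l,j)}$ is a unit times
\begin{equation}\label{e:laplace}
\sum_\sigma V_\sigma(\bn)\psi_\sigma(\bn),\qquad\text{where}\quad
\psi_\sigma(\bn)=\prod_{i=1}^t\Big(\frac{\alpha_{\sigma(i)}}{\alpha_{\sigma_0(i)}}\Big)^{n_i}.
\end{equation}
Here $\sigma$ runs over the maps $[1,t]\to[1,k]$ taking each value $l$ exactly $d_l$ times, and $\sigma_0$ is a fixed such map.
Up to sign, $V_\sigma(\bn)$ is the product of the $n_{i'}-n_i$ with $i<i'$ and $\sigma(i)=\sigma(i')$.
Both $V_\sigma$ and $\psi_\sigma$ depend only on the differences of the $n_i$.
Accordingly we use the seminorm $\|\bn\|=\max_{i,i'}|n_i-n_{i'}|$, for which $h(\psi_\sigma(\bn))\ll\|\bn\|$.
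For a set $I$ of indices, $\bn_I$ is the corresponding subtuple.

\begin{lemma}\label{l:rigid}
Fix a type of order $t$ and an integer $r'\ge2$.
There is an $r\ge t$ with the following property.
Let $H\ge1$ and let $\cT$ be a finite non-empty family in $\Z^r$.
Suppose that for every $t$-subset $I\subseteq[1,r]$ there is a linear hyperplane containing, for each $\bn\in\cT$, a point $(z_\sigma\psi_\sigma(\bn_I))_\sigma$ with $z_\sigma\in L^\times$ and $h(z_\sigma)\le H$.
Then there are an $r'$-subset $I'$ and a subfamily $\cT'$ with
\[
|\cT'|\gg_{r'}|\cT|\qquad\text{and}\qquad\|\bn_{I'}-\bn'_{I'}\|\ll H\quad\text{for all }\bn,\bn'\in\cT'.
\]
\end{lemma}

\begin{proof}
Fix $I$.
We claim that $\cT$ splits into $O(1)$ classes, each having a pair $\sigma\ne\sigma'$ such that
\begin{equation}\label{e:class}
h\big((\psi_\sigma/\psi_{\sigma'})(\bn_I-\bn'_I)\big)\ll H\qquad\text{for all $\bn,\bn'$ in the class.}
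\end{equation}
Let the hyperplane be $\sum_\sigma c_\sigma Y_\sigma=0$ with $c_\sigma\in\overline\Q$.
We use induction on the number $m+1$ of nonzero $c_\sigma$.
For $m=0$ there are no points.
Otherwise fix $\sigma'$ with $c_{\sigma'}\ne0$ and write the equation as
\[
\sum_\sigma y_\sigma\frac{z_\sigma}{z_{\sigma'}}=1,\qquad y_\sigma=-\frac{c_\sigma\psi_\sigma(\bn_I)}{c_{\sigma'}\psi_{\sigma'}(\bn_I)},
\]
where $\sigma$ runs over the other $m$ indices with $c_\sigma\ne0$.
The vectors $\mathbf y$ lie in a group of rank at most $t+1$.
For a large constant $C$, the tuples with $h(\mathbf y)\le CH$ form one class satisfying \eqref{e:class}.
If $m=1$ there are no other tuples.
If $m\ge2$, Proposition~\ref{p:cited}(2) distributes the others over $O(1)$ equations with at most $m$ terms.
The claim follows.

Take the common refinement of these partitions over all $I$, and let $\cT'$ be its largest class.
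For $\sigma\ne\sigma'$, non-degeneracy and Kronecker's theorem give a place $v$ for which the linear form $\phi_{\sigma\sigma'}=\log|\psi_\sigma/\psi_{\sigma'}|_v$ on $\Z^t$ is nonzero.
Thus each $I$ is assigned one of finitely many nonzero forms $\phi$, with $\phi(\bn_I-\bn_I')\ll H$ on $\cT'$.

One form $\phi$ is assigned to $\gg r^t$ sets $I$.
Let its $\nu$-th coefficient be nonzero.
If $r$ is large, then $r'$ of these sets, listed in increasing order, differ only in their $\nu$-th element.
Let $I'$ consist of these $r'$ elements.
Subtracting the corresponding bounds gives $\|\bn_{I'}-\bn'_{I'}\|\ll H$.
\end{proof}

The next lemma is the key estimate.
Put
\[
\Delta(a)=a\prod_{l<l'}\big((\alpha_l/\alpha_{l'})^a-1\big)\qquad\text{and}\qquad\eta=\frac1{2d^2}.
\]

\begin{lemma}\label{l:saving}
There is a $c\in(0,1]$ with the following property.
Let $\fa$ be a nonzero proper ideal of $\cO$, let $x=\deg\fa$, and let $N\ge1$ satisfy $\deg(\fa+\Delta(a)\cO)\le\eta x$ for all $1\le a<N$.
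Then among any $N$ consecutive integers there are $O\big((1+N/x)^{1-c}\big)$ with $s(n)\in\fa$.
\end{lemma}

\begin{proof}
Fix the interval and put $J=1+N/x$.
Let $f$ have a type of order $t\ge1$ and satisfy
\begin{equation}\label{e:content}
\deg(\fa+\fc(f))\le(d-t)d\eta x.
\end{equation}
The right side is less than $x/2$, and $f=s$ qualifies with $t=d$.
Let $Z$ be the set of $n$ in the interval with $f(n)\in\fa$.
We show by induction on $t$ that $|Z|\ll J^{1-c_t}$ for some $c_t\in(0,1]$.
For $t=1$ the set $Z$ is empty.
Let $t\ge2$ and $c=c_{t-1}$.
We may assume that $|Z|$ is large.

\emph{Step 1: exact differences.}
Fix $n_0\in Z$ and $1\le a<N$, and say $d_1\ge1$.
The function $f_a(n)=f(n+a)-\alpha_1^af(n)$ has type $(d_1-1,d_2,\dots,d_k)$.
The linear map $f\mapsto(f(n_0),f_a)$ is triangular in the monomial bases.
Its determinant is a unit times $a^{d_1-1}\prod_{l\ge2}(\alpha_l^a-\alpha_1^a)^{d_l}$, which divides $\Delta(a)^d$.
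Hence $\Delta(a)^d\fc(f)\subseteq\fa+\fc(f_a)$, and $f_a$ satisfies \eqref{e:content} with $t-1$ in place of $t$.
By induction,
\begin{equation}\label{e:diff}
|Z\cap(Z-a)|\ll J^{1-c}\qquad(1\le a<N).
\end{equation}
Summing over $a$ gives $|Z|^2\ll xJ^{2-c}$.
This suffices if $x$ is bounded or $x\le J^{c/2}$.
So we assume from now on that $x$ is large and $J<x^{2/c}$. Then $\log N\ll\log x$.

\emph{Step 2: approximate translates.}
The ideal $\fb=\fa(\fa+\fc(f))^{-1}$ has degree at least $x/2$, so its nonzero elements have height $\gg x$.
By Cramer's rule,
\begin{equation}\label{e:cong}
\sum_\sigma V_\sigma(\bn)\psi_\sigma(\bn)\in\fb\qquad\text{for all }\bn\in Z^t.
\end{equation}
Cut the interval into $O(J)$ blocks of length $b=\lfloor\varepsilon x\rfloor$, for a small constant $\varepsilon>0$.
If the entries of $\bn$ lie in one block, the sum in \eqref{e:cong} has height $O(\varepsilon x+\log x)$ and therefore vanishes.
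So the elements of $Z$ in a block are zeros of a single nonzero function of the given type.
By Proposition~\ref{p:cited}(1) there are $O(1)$ of them.
We can thus select $\gg|Z|$ elements of $Z$ lying in distinct, non-adjacent blocks.

Let $r'$ be the number that Lemma~\ref{l:rigid} associates with $2$, and $r$ the number it associates with $r'$.
The selected elements form $\gg|Z|^r$ increasing $r$-tuples.
Their tuples of block indices fall into $O(J^{r-1})$ classes under translation.
The largest class is a family $\cT$ with
\[
|\cT|\gg|Z|^r/J^{r-1},\qquad\|\bn-\bn'\|\le2b\quad(\bn,\bn'\in\cT).
\]
Distinct members of $\cT$ differ in every coordinate, and the entries of each member are at least $b$ apart.

Fix a $t$-subset $I$ and $\bn^0\in\cT$.
Consider a square matrix whose rows have the form $(V_\sigma(\bn_I)\psi_\sigma(\bn_I-\bn_I^0))_\sigma$ with $\bn\in\cT$.
By \eqref{e:cong}, its product with the column of units $(\psi_\sigma(\bn^0_I))_\sigma$ vanishes modulo $\fb$.
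Its determinant thus lies in $\fb$.
It has height $O(\varepsilon x+\log x)$, so it is zero for small $\varepsilon$.
Consequently
\begin{equation}\label{e:hyper}
\text{the points $(V_\sigma(\bn_I)\psi_\sigma(\bn_I))_\sigma$ with $\bn\in\cT$ lie on a linear hyperplane.}
\end{equation}

\emph{Step 3: exact translates.}
The $V_\sigma(\bn_I)$ are nonzero of height $O(\log x)$.
Apply Lemma~\ref{l:rigid} and keep only the coordinates in $I'$.
We obtain $\gg|\cT|$ tuples of length $r'$ with $\|\bn-\bn'\|\ll\log x$.
By the pigeonhole principle, for any small constant $\varepsilon'>0$ a subfamily $\cT'$ with $|\cT'|\gg|\cT|$ satisfies $\|\bn-\bn'\|\le\varepsilon'\log x$.

Now take $\bn^0\in\cT'$ and a $t$-subset $I\subseteq I'$.
The entries of $\bn^0$ are at least $b$ apart, so
\[
V_\sigma(\bn_I)/V_\sigma(\bn_I^0)=1+O(x^{-1}\log x)\qquad(\bn\in\cT').
\]
Let $D$ be a determinant with rows of the form $(\psi_\sigma(\bn_I-\bn^0_I))_\sigma$, where $\bn\in\cT'$.
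By \eqref{e:hyper}, it becomes zero when its entries are multiplied by these quotients.
Hence $|D|\ll x^{O(\varepsilon')-1}\log x$ in a fixed complex embedding.
On the other hand $h(D)\ll\varepsilon'\log x+1$.
For small $\varepsilon'$ and large $x$, Liouville's inequality forces $D=0$.

So Lemma~\ref{l:rigid} applies to $\cT'$ with all $z_\sigma=1$ and $H=1$.
It yields two coordinates whose difference takes $O(1)$ values on a subfamily of size $\gg|\cT|$.
Let $a>0$ be the most frequent value.
Then \eqref{e:diff} gives
\[
|Z|^r/J^{r-1}\ll|Z\cap(Z-a)|\ll J^{1-c},
\]
that is, $|Z|\ll J^{1-c/r}$.
\end{proof}

For a nonzero proper ideal $\fg$ and $s(n)\ne0$, let $e_\fg(n)$ be the largest $e$ with $s(n)\in\fg^e$.
Put $e_\fg(n)=0$ if $s(n)=0$.
We do not assume that $\fg$ is prime, since primes need not remain prime under specialization.

\begin{lemma}\label{l:single}
Uniformly in $\fg$, we have $\sum_{n=1}^Ne_\fg(n)\deg\fg\ll N$.
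\end{lemma}

\begin{proof}
In this proof $e$ and $e'$ run over the powers of $2$.
Put $x_e=e\deg\fg$, and let $Z_e$ be the set of $n\in[1,N]$ with $e_\fg(n)\ge e$.
Our sum is at most $\sum_ex_e|Z_e|$, and $Z_e$ is empty unless $x_e\ll N$.

Let $a_e$ be the least $a\ge1$ with $\deg(\fg^e+\Delta(a)\cO)>\eta x_e$.
It exists because $\fg^e$ contains a positive integer.
Since $h(\Delta(a))\ll a$, we have $a_e\gg x_e$.
Applying Lemma~\ref{l:saving} to intervals of length $\min\{N,a_e\}$ gives
\[
x_e|Z_e|\ll N(x_e/N)^c+N(x_e/a_e)^c.
\]
The first terms, for $x_e\ll N$, form a geometric series with sum $O(N)$.
For the second terms it suffices to show that, for $\lambda\ge2$, only $O(\log\lambda)$ values of $e$ satisfy $a_e\le\lambda x_e$.
Indeed, then $\sum_e(x_e/a_e)^c\ll\sum_{j\ge1}j2^{-cj}\ll1$.

Put $\theta=\eta/(2k^2)$.
For each such $e$, one of the factors $\beta$ in the definition of $\Delta(a_e)$ has $\deg(\fg^e+\beta\cO)\ge2\theta x_e$.
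If $\beta=a_e$, then $x_e\ll\log(\lambda x_e)$, so $e\ll\log\lambda$.
It remains to count those $e$ for which $\beta=\gamma^{a_e}-1$, with a fixed quotient $\gamma$ of two roots.

Give each prime $\fp\mid\fg$ the mass $v_\fp(\fg)\deg\fp/\deg\fg$.
This defines a probability measure $\pi$.
The set
\[
T_e=\{\,\fp\mid\fg: v_\fp(\gamma^{a_e}-1)\ge\theta e\,v_\fp(\fg)\,\}
\]
has $\pi(T_e)\ge\theta$.
The primes of $\cO$ are odd and unramified, so for $\fp\in T_e\cap T_{e'}$ we have
\[
\theta e'v_\fp(\fg)\le v_\fp(\gamma^{a_ea_{e'}}-1)=v_\fp(\gamma^{a_e}-1)+v_\fp(a_{e'}).
\]
Multiplying by $\deg\fp$ and summing gives $x_{e'}\,\pi(T_e\cap T_{e'})\ll\lambda x_e+\log(\lambda x_{e'})$.
If $e'\ge B\lambda e$ with $B\ge2$, it follows that $\pi(T_e\cap T_{e'})\ll B^{-1/2}$.

A probability space cannot contain $\lceil2/\theta\rceil$ sets of measure at least $\theta$ with sufficiently small pairwise intersections.
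So for a large constant $B$, there is no chain of $\lceil2/\theta\rceil$ of our values $e$ with successive quotients at least $B\lambda$.
Their number is therefore $O(\log\lambda)$.
\end{proof}

\begin{lemma}\label{l:growth}
If $k\ge2$, the sum of $\deg s(n)\cO$ over all $n\in[1,N]$ with $s(n)\ne0$ is $\gg N^2$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the infinite places and those dividing $m_0$, normalized so that $\deg\beta\cO=\sum_{v\in\Sigma}\log|\beta|_v$.
Let $q$ exceed the bounds of Proposition~\ref{p:cited}(1) for orders up to $d$, and put $W=q|\Sigma|$.
For each $q$-subset $I\subseteq[1,W]$, the coefficients of a function $f$ of the same type as $s$ are fixed $L$-linear combinations of the $f(i)$ with $i\in I$.

Apply this to $f(i)=s(n+i)$, whose leading coefficients are fixed nonzero multiples of the $\alpha_l^n$.
We get a constant $c_0>0$ such that, for each $n$ and each $v\in\Sigma$, the inequality $|s(n+i)|_v\ge c_0\max_l|\alpha_l|_v^n$ fails for fewer than $q$ values $i\in[1,W]$.
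For some $i$ it therefore holds for all $v\in\Sigma$, and then
\[
\deg s(n+i)\cO\ge n\sum_{v\in\Sigma}\log\max_l|\alpha_l|_v-O(1).
\]
The sum on the right is positive by Kronecker's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:zero}]
Inverting an element of $R$ does not increase $\omega_s$, so we may assume that $R$ is regular.
Every nonzero principal ideal of $R$ is then a product of height-one primes.
Let $B$ be the $\Q$-algebra generated by $R$, the $\alpha_l^{\pm1}$, the coefficients and zeros of the $P_l$, and the inverses of their leading coefficients.

Choose a homomorphism $\varphi\colon B\to\overline\Q$ as follows.
If $k\ge2$, use Lemma~\ref{l:spec} to keep $s$ non-degenerate.
If $k=1$, fix a zero $\vartheta$ of $P_1$, outside $\Q$ if possible, and in that case arrange $\varphi(\vartheta)\notin\Q$.
This is automatic for algebraic $\vartheta$.
A transcendental $\vartheta$ can be sent to all but finitely many algebraic numbers, by Chevalley's theorem.

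Replace $s$ and $\vartheta$ by their images.
Choose $\cO$ as in Subsection~\ref{ss:nf}, containing $\varphi(R)$ and the zeros of the $P_l$.
Let $\omega$ be the value of $\omega_s(N)$ before specialization.
There is a set of at most $\omega$ nonzero proper ideals $\fg$ of $\cO$ such that every nonzero $s(n)\cO$ with $n\in[1,N]$ is a product of them.
If $k\ge2$, Lemmas~\ref{l:single} and~\ref{l:growth} give $N^2\ll\omega N$.

For $k=1$ we follow the classical argument of Chebyshev and Nagell.
Let $\mathfrak l$ be the least common multiple of the nonzero $s(n)\cO$ with $n\in[1,N]$.
It divides $\prod_\fg\fg^{\max_ne_\fg(n)}$, so $\deg\mathfrak l\ll\omega\log N$.
It is divisible by $n-\vartheta$ for $n_0<n\le N$, where $n_0$ is a constant.
If $\vartheta\in\Q$, every prime number $p\le N-n_0$ with $p\nmid m_0$ divides $\mathfrak l$.
Hence $\deg\mathfrak l\gg N$ and $\omega\gg N/\log N$.

Suppose $D=[\Q(\vartheta):\Q]\ge2$, and work in $\Q(\vartheta)$.
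For a prime $\fp$ put $v_n=\max\{0,v_\fp(n-\vartheta)\}$, and let $v_{n^*}$ be the largest of these for $n_0<n\le N$.
Then $v_n\le v_\fp(n-n^*)$, so $\sum_nv_n\le v_{n^*}+v_\fp(N!)$.
Each fixed $\fp$ therefore contributes $O(N)$ to the logarithm of the norm of $\prod_n(n-\vartheta)$, which is $DN\log N+O(N)$.
With finitely many exceptions, the primes with $v_{n^*}>0$ are unramified of degree one.
By Mertens' theorem for number fields, their terms $v_\fp(N!)$ contribute at most $N\log N+O(N)$.
So their terms $v_{n^*}$ contribute at least $(D-1)N\log N-O(N)$.
Thus $\deg\mathfrak l\gg N\log N$ and $\omega\gg N$.
\end{proof}

\subsection{Positive characteristic}
Here we can bound the rank itself.
We show that iterated multiplicative differences of $s$ are congruent to $1$ to many different orders at a single place.

\begin{proposition}\label{p:pos}
Suppose $\chr K=p>0$.
If $s(n)=\sum_{l=1}^kc_l\alpha_l^n$ is non-degenerate and $k\ge2$, then $\rho_s(N)\gg N$.
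\end{proposition}

\begin{proof}
The quotient $\alpha_1/\alpha_2$ is transcendental over $\F_p$, and specialization does not increase the rank.
By Lemma~\ref{l:spec} we may assume that the $c_l$ and $\alpha_l$ lie in a global function field $L$.
We may also divide by $\alpha_1^n$ and pass to an arithmetic progression.
So assume that $\alpha_1=1$ and that the roots generate a torsion-free group $\Lambda$.

Let $\beta\mapsto\beta'$ be differentiation with respect to a separating element $\tau$ of $L$; its kernel is $L^p$.
Let $e$ be the largest power of $p$ with $\Lambda\subseteq L^e$.
Then $a(\beta^e)=(\beta'/\beta)^e$ defines a nonzero homomorphism $a\colon\Lambda\to(L,+)$.
As $a(\alpha_1)=0$, the $a(\alpha_l)$ are not all equal.
The group algebra $L[\Lambda]$ is a domain, and $D[\lambda]=a(\lambda)[\lambda]$ is an $L$-linear derivation of it.
Put
\[
f=\sum_lc_l[\alpha_l],\qquad g=Df/f,\qquad F=f^2Dg=fD^2f-(Df)^2.
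\]
We claim $F\ne0$.
Otherwise $D^jf=g^jf$ for all $j$.
Since $\prod_l(D-a(\alpha_l))$ kills $f$, it follows that $g$ is one of the $a(\alpha_l)$.
Then $Df=gf$ says that all $a(\alpha_l)$ are equal, a contradiction.

By Vandermonde's determinant, some substitution $[\lambda]\mapsto\lambda^{n_0}$ with $n_0\ge1$ does not kill $fF$.
After shifting $s$ by $n_0$, we may assume $\ev(fF)\ne0$, where $\ev$ is the substitution $[\lambda]\mapsto1$.
Choose a place $v$ at which the $c_l$, the $\alpha_l$, $\ev(f)$, and $\ev(F)$ are units, $\tau$ is regular, and $d\tau$ does not vanish.
Its completed valuation ring is $\F_q[[\pi]]$ with $\pi=\tau-\tau(v)$.
A unit $\beta$ satisfies $\beta^{q-1}\equiv1-\pi\beta'/\beta\pmod{\pi^2}$.
With $\varpi=(-\pi)^e$ we get
\[
\lambda^{q-1}\equiv1+\varpi a(\lambda)\pmod{\varpi^2}\qquad(\lambda\in\Lambda).
\]

Localize $\F_q[[\pi]][\Lambda]$ at the kernel of $\ev$ modulo $\pi$.
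In this local ring $f$ is a unit.
The maps $D$ and $\ev$, and the automorphism $\sigma[\lambda]=\lambda^{q-1}[\lambda]$, extend to it.
We have $\sigma\equiv1+\varpi D\pmod{\varpi^2}$, since both sides are ring homomorphisms modulo $\varpi^2$ that agree on generators.
Likewise the derivations $D^q$ and $D$ agree modulo $\pi$.

Define $f_0=f$ and $f_{j+1}=\sigma(f_j)/f_j$.
Induction gives
\[
f_j\equiv1+\varpi^jD^{j-1}g\pmod{\varpi^{j+1}}\qquad(j\ge1).
\]
Put $\xi_j=\ev(f_j)$.
It lies in the group generated by the nonzero terms $\ev(\sigma^if)=s((q-1)i)$ with $0\le i\le j$.
If $j\ge2$ and $j\equiv2\pmod{q-1}$, then $D^{j-1}g\equiv F/f^2\pmod\pi$, and so $v(\xi_j-1)=je$.
For such $j$ and every integer $m\ne0$ it follows that $v(\xi_j^m-1)=jep^{v_p(m)}$.

For distinct $j$ with $J/2<j\le J$ these valuations are distinct, whatever the exponents $m$.
The corresponding $\xi_j$ are therefore multiplicatively independent, and there are $\gg J$ of them.
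\end{proof}

\section{Proof of \texorpdfstring{(a)$\,\Rightarrow\,$(d)}{(a) => (d)}}\label{s:ad}

Suppose $s(j)=S(w_j)$ for words $w_j$ of length $O(j)$.
Since $\omega_S$ and $\rho_S$ are non-decreasing, each lower bound of Section~\ref{s:unary} for $s$ implies the same bound for $S$.

\begin{proposition}\label{p:ad}
In Theorem~\ref{t:main}, statement \textup{(a)} implies \textup{(d)}.
\end{proposition}

\begin{proof}
Let $M$ be suitable for $\mu(y_1),\dots,\mu(y_k)$.
On $\Z_{\ge1}^k$, the left side of (d) is a finite sum $F(\bn)=\sum_\chi P_\chi(\bn)\chi(\bn)$.
Here the $P_\chi$ are nonzero polynomials, and the $\chi$ are distinct homomorphisms from $\Z^k$ to one torsion-free subgroup of $\Kb^\times$.
We may assume $F\ne0$.
Choose $\ba,\bb\in\Z_{\ge1}^k$ such that the $\chi(\ba)$ are distinct and all $P_\chi(\bb)\ne0$.
Then $j\mapsto F(\bb+j\ba)$ is non-degenerate with roots $\chi(\ba)$.
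By Proposition~\ref{p:zero} there is only one $\chi$, so $F=P\chi$.

By the same proposition, for all $\ba,\bb\in\Z^k_{\ge1}$ with $P(\bb)\ne0$, the polynomial $P(\bb+T\ba)$ has only rational zeros.
In particular $P(\bb+\ba)/P(\bb)\in\Q$.
Letting $\ba$ vary shows that $P$ is a constant multiple of a polynomial over $\Q$.

Let $Q$ be an irreducible factor of the latter over $\Q$.
Then $Q(\bb+T\ba)$ is irreducible in $\Q[\ba,\bb,T]$, and its degree in $T$ is $\deg Q$.
By Hilbert's irreducibility theorem it stays irreducible of this degree for some $\ba,\bb\in\Z_{\ge1}^k$ with $P(\bb)\ne0$.
Its zeros are rational, so $\deg Q=1$.
\end{proof}

\section{Proof of \texorpdfstring{(d)$\,\Rightarrow\,$(b)}{(d) => (b)}}\label{s:db}

We treat two cases together.
In the \defi{constant case}, $K$ is arbitrary and $S$ satisfies (d) of Theorem~\ref{t:gap}.
In the \defi{split case}, $\chr K=0$ and $S$ satisfies (d) of Theorem~\ref{t:main}.
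In either condition, $M$ may be replaced by a multiple.

\begin{proposition}\label{p:db}
In the split case, $S$ is recognized by an unambiguous weighted automaton with counters.
In the constant case, it is recognized by one without counters.
\end{proposition}

We may assume that $K$ is finitely generated over its prime field.

\subsection{Separating the eigenvalues}
Call a word $y$ a \defi{loop} if
\[
\mu(y)^n=\lambda^nP_y(n)\qquad\text{for all }n\ge1,
\]
where $\lambda\in\Kb^\times$ and $P_y$ is a matrix of polynomials, constant in the constant case.
In the split case we can take $\lambda$ and $P_y$ over $K$, because the trace of $\mu(y)$ is a positive multiple of $\lambda$ unless $P_y=0$.

The next reduction uses irreducible components of reachability sets as states.
This idea is due to \cite{BS21}, and pairs of left and right components are used in the same way in \cite{GLSW26}.

\begin{lemma}\label{l:annot}
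It suffices to prove Proposition~\ref{p:db} when $S$ has a minimal linear representation in which every word has a positive power that is a loop.
\end{lemma}

\begin{proof}
Start from any representation $(u,\mu,v)$.
Let $U$ and $W$ range over the irreducible components of the Zariski closures, over $\Kb$, of $u\mu(X^*)$ and $\mu(X^*)v$ respectively.
Fix $U_0\ni u$ and $W_0\ni v$.
For each letter $x$ choose components $U\cdot x\supseteq U\mu(x)$ and $x\cdot W\supseteq\mu(x)W$.
The \defi{annotation} of $x_1\cdots x_m$ is the word whose $j$-th letter is the triple
\[
(U_0\cdot x_1\cdots x_{j-1},\ x_j,\ x_{j+1}\cdots x_m\cdot W_0).
\]
Whether a word of triples is an annotation depends only on its first letter, its last letter, and its set of factors of length two.

Let $S'$ take the value $S(w)$ at the annotation of $w$, and the value $0$ at all other words of triples.
Then $S'$ is rational.
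It inherits condition (d), since for $M\ge2$ being an annotation does not depend on the exponents $n_i\ge1$.
Given an unambiguous automaton for $S'$, take its product with a deterministic automaton for the language of annotations, and replace each triple by its middle entry.
The result is an unambiguous automaton for $S$ with the same counters.

Now let $y'$ be a non-empty word of triples with underlying word $y$.
Let $U$ be the first entry of its first letter and $W$ the last entry of its last letter.
For a suitable $M\ge2$ write $\mu(y)^{Mn}=\sum_\lambda\lambda^nP_\lambda(n)$.
By (d), for $a\in u\mu(X^*)$ and $b\in\mu(X^*)v$, at most one of the polynomials $aP_\lambda b$ is nonzero.
This is a finite union of closed conditions on $(a,b)$, and $U\times W$ is irreducible.
Hence there is a single $\lambda$ such that $aP_{\lambda'}b=0$ for all $\lambda'\ne\lambda$ and all $(a,b)\in U\times W$.

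Each sequence $S'(x'y'^{Mn}x'')$ is zero or has the form $a\mu(y)^{Mn}b$ with $(a,b)\in U\times W$.
It is therefore $\lambda^n$ times a polynomial, and by (d) this polynomial is constant in the constant case.
So $y'^M$ is a loop for a minimal representation of $S'$.
\end{proof}

From now on $(u,\mu,v)$ is as in Lemma~\ref{l:annot}.
A \defi{template} is a product
\[
\mu(x_0)P_{y_1}(t_1)\mu(x_1)\cdots P_{y_k}(t_k)\mu(x_k)
\]
with words $x_i$, loops $y_i$, and distinct variables $t_i$.
Let $\cF$ be the set of polynomial matrices obtained by multiplying a template by a quotient of nonzero split polynomials over $K$ in its variables.
In the constant case we allow only $k=0$, so that $\cF=K^\times\mu(X^*)$.
Members of $\cF$ are multiplied using disjoint sets of variables, and ranks are taken over the field of rational functions.
We record three properties.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=1.2cm]
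\item $\cF$ is closed under products.
\item For $A\in\cF$, the matrix $A(\bn)$ lies in $K^\times\mu(X^*)$ for all tuples $\bn$ of positive integers outside a hypersurface.
\item For $A\in\cF$, $a\in u\mu(X^*)$, and $b\in\mu(X^*)v$, the polynomial $aAb$ is split.
\end{enumerate}
The first two are immediate.
For a template $A$, condition (d) says that $aA(M\bt)b$ is split for some $M$, and (F3) follows.

\subsection{Groups acting on an image}
Fix a word $z$ with $V=K^{1\times d}\mu(z)\ne0$.
Let $\cM$ be the monoid of those automorphisms of $V$ that are restrictions of some $\mu(w)$.
The next lemma shows that, up to scalars and finitely many cosets, $\cM$ is a commutative unipotent monoid, and that parameters enter it linearly.
This is where the counters come from.

\begin{lemma}\label{l:group}
Let $\mathcal H\subseteq\cF$ be a finite set of matrices that restrict to automorphisms of $V$ over the field of rational functions.
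There are a template $\Theta(\bs)$ preserving $V$ and a finite set $\Gamma\subseteq\cM$ containing $1$ such that the following hold on $V$.
\begin{enumerate}
\item $\Theta(0)=1$ and $\Theta(\bs+\bs')=\Theta(\bs)\Theta(\bs')$.
\item The maps $c\,\Theta(\ell)\gamma$, with $c\in K^\times$, $\gamma\in\Gamma$, and $\ell$ an affine function of any variables, form a group $\cU$.
\item Every member of $\mathcal H$ is a nonzero split polynomial times an element of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the constant case, every element of $\cM$ has a scalar power.
The image of $\cM$ in the linear group $\PGL(V)$ is then a torsion group.
By the Burnside--Schur theorem, the image of $\mathcal H$ generates a finite subgroup.
Let $\Gamma$ consist of lifts of its elements, and let $\Theta=1$, without variables.

Consider the split case.
Let $\bG$ be the Zariski closure of $\Kb^\times\cM$ in $\GL(V\otimes\Kb)$.
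As a closed submonoid of an algebraic group, it is a group.
Let $\bG^0$ be its identity component, and let $\Gamma\subseteq\cM$ be a set of coset representatives containing $1$.

For $g\in\cM$, the quotients of the eigenvalues of $g$ are roots of unity of bounded degree over $K$.
There are finitely many of these, as $K$ is finitely generated.
So the characteristic polynomial of conjugation by $g$ takes finitely many values on $\bG$, and is constant on $\bG^0$.
Every element of $\bG^0$ is therefore a scalar times a unipotent map.

If a loop $y$ induces an automorphism of $V$, then $P_y(t)$ restricts to $\exp(tN)$ for a nilpotent map $N$, and $\exp(tN)$ lies in $\bG^0$.
Let $\mathcal N$ be the set of these $N$.
For each $g\in\cM\cap\bG^0$, a positive multiple of the logarithm of its unipotent part lies in $\mathcal N$.

\emph{The elements of $\mathcal N$ commute.}
Let $a\in u\mu(X^*z)$ and $b\in\mu(X^*)v$.
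By minimality such vectors span $V$ and its dual.
For $N,N'\in\mathcal N$, the polynomial
\[
f(s,t,s')=a\exp(sN)\exp(tN')\exp(s'N)\,b
\]
is split by (F3).
If $ab\ne0$, then $f(s,0,s')$ is a nonzero polynomial in $s+s'$.
Every linear factor of $f$ then has the same coefficient at $s$ as at $s'$.
Thus $f(s,t,0)=f(0,t,s)$, which gives $a[N,N']b=0$.

For general $a$ and $b$, apply this to $gb$ with $g\in\cM$.
The product $(agb)(a[N,N']gb)$ vanishes on $\cM$, hence on $\bG$.
One of its factors vanishes on the irreducible variety $\bG^0$.
If it is the second, take $g=1$.
If it is the first, take $g=\exp(sN)\exp(tN')$ and $g=\exp(tN')\exp(sN)$.
Either way $a[N,N']b=0$, and so $[N,N']=0$.

Choose a basis $N_1,\dots,N_e\in\mathcal N$ of the $K$-span of $\mathcal N$.
Let $\Theta(\bs)$ be the product of the corresponding matrices $P_{y_i}(s_i)$.
On $V$ it equals $\exp(\sum_is_iN_i)$.
Hence (1) holds, $\Theta$ is injective, and $\bG^0=\Kb^\times\Theta(\Kb^e)$.

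\emph{Parameters enter linearly.}
Let $A(\bt)\in\cF$ restrict to an automorphism of $V$.
By (F2) and irreducibility, its invertible values on $V$ lie in one coset $\bG^0\gamma$ with $\gamma\in\Gamma$.
So on $V$ we have
\[
A(\bt)=p(\bt)\,\Theta(\ell(\bt))\,\gamma.
\]
Taking the trace of $A\gamma^{-1}$ shows $p\in K[\bt]$, and taking the logarithm shows $\ell\in K(\bt)^e$.
For $a$ and $b$ as above, (F3) says that both
\[
f(\bs)=a\,\Theta(\bs)\gamma b\qquad\text{and}\qquad a\,\Theta(\bs)A(\bt)b=p(\bt)f(\bs+\ell(\bt))
\]
are split.
Suppose $f\ne0$, and let $\phi(\bs)+c$ be a factor of $f$, with $\phi\ne0$ a linear form over $\Q$ and $c\in\Q$.
By unique factorization in $K(\bt)[\bs]$, the polynomial $\phi(\bs)+c+\phi(\ell(\bt))$ is a $K(\bt)$-multiple of an affine function of $(\bs,\bt)$.
Comparing coefficients of $\bs$ shows that the multiplier lies in $\Q$.
Thus $\phi(\ell(\bt))$ is affine.

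As $a$ and $b$ vary, these forms $\phi$ span the dual of $\Q^e$.
Otherwise all the polynomials $f$ would be invariant under translation by some $\bs_0\ne0$, and $\Theta(\bs_0)$ would be the identity on $V$.
Hence $\ell$ is affine.
Now $p$ divides a nonzero split polynomial, so it is split.
This proves (3).

Finally, apply this to $\gamma\Theta(\bs)\gamma'$ with $\gamma,\gamma'\in\Gamma$.
Here $p$ is constant, because the determinant is.
So $\cU$ is closed under products.
For $\gamma\in\Gamma$ and $m=|\Gamma|$ we have $\gamma^m\in\bG^0$, so $\gamma^m=c\,\Theta(\bs_0)$ with $\bs_0\in\Q^e$.
Hence $\gamma^{-1}=c^{-1}\Theta(-\bs_0)\gamma^{m-1}\in\cU$, which completes (2).
\end{proof}

\subsection{Induction on the rank}
For the induction we let automata read members of $\cF$.
The letter at position $\nu$ of the input has its own tuple $\bt_\nu$ of variables.
The increment on an edge may be an affine function of the variables of the letter being read, and terminal states carry no instructions.
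The value of a word is then a polynomial.
The decomposition of products by rank used below is a familiar tool for matrix semigroups; compare \cite{HOPW18,BS23}.

\begin{lemma}\label{l:rank}
Let $\cA=(A_1,\dots,A_n)$ and $\cE$ be finite families in $\cF$, regarded as disjoint alphabets.
There is an unambiguous weighted automaton with counters that accepts only words in $\cA^*\cE$, and that gives each word $A_{i_1}\cdots A_{i_m}E$ in $\cA^*\cE$ the value
\[
u\,A_{i_1}(\bt_1)\cdots A_{i_m}(\bt_m)E(\bt_{m+1})\,v.
\]
In the constant case it needs no counters.
\end{lemma}

\begin{proof}
We use induction on an upper bound $r$ for the ranks of the $A_i$.
If $r=0$, only the one-letter words $E$ can have nonzero value.
By (F3), each nonzero $uEv$ is produced by a single edge that loads every linear factor into a counter and releases it.

Let $r\ge1$.
Form the graph on $[1,n]$ with an arrow $i\to j$ whenever $A_iA_j$ has rank $r$.
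By the Frobenius inequality $\rk ABC\ge\rk AB+\rk BC-\rk B$, the product along any sequence of arrows has rank $r$.
Call an arrow \defi{inner} if it lies within a strongly connected component.
A \defi{run} of a word in $\cA^*$ is a maximal factor whose consecutive letters are joined by inner arrows.

\emph{Step 1: moving a component into a group.}
Fix a strongly connected component containing an arrow, and a vertex $o$ in it.
For each vertex $i$ of the component, choose a closed path at $o$ with $i$ in its interior.
Write the product along it as $A_oD_iA_iD_i'A_o$.
By (F2) we can specialize $A_o$, $D_i$, and $D_i'$ to nonzero multiples of matrices $\mu(z)$, $\mu(x_i)$, and $\mu(x_i')$ in such a way that all $\mu(zx_i)A_i$ and $A_i\mu(x_i'z)$ still have rank $r$.
Then $\mu(zx_i)A_i\mu(x_i'z)$ has rank $r$ as well, and $V=K^{1\times d}\mu(z)$ has dimension $r$.

Let $L_i\colon V\to K^{1\times d}$ and $L_i'\colon K^{1\times d}\to V$ be given by $\mu(x_i)$ and $\mu(x_i'z)$.
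The map $h_i=L_iA_iL_i'$ is invertible.
Writing $A_i$ as the product of a $d\times r$-matrix and an $r\times d$-matrix shows
\[
A_i=A_iL_i'\,h_i^{-1}L_iA_i.
\]
For an arrow $i\to j$ in the component put $h_{ij}=L_iA_iA_jL_j'$.
For a path $i_1\to\dots\to i_m$ in the component we obtain
\begin{equation}\label{e:chain}
A_{i_1}\cdots A_{i_m}=A_{i_1}L'_{i_1}\;h_{i_1}^{-1}h_{i_1i_2}h_{i_2}^{-1}\cdots h_{i_{m-1}i_m}h_{i_m}^{-1}\;L_{i_m}A_{i_m},
\end{equation}
where the index $i_\nu$ goes with the variables $\bt_\nu$.
The case $m=2$ shows that $h_{ij}$ is invertible.
The $h_i$ and $h_{ij}$ are restrictions to $V$ of members of $\cF$.
Lemma~\ref{l:group} gives split polynomials $p_i$ and $p_{ij}$ with $h_i/p_i\in\cU$ and $h_{ij}/p_{ij}\in\cU$.

\emph{Step 2: the product along a run.}
We must remove the denominators $p_i$ from \eqref{e:chain}.
Sort the linear factors of $p_{ij}$ as
\[
p_{ij}(\bt,\bt')=p_{ij}^-(\bt)\,p_{ij}^0(\bt,\bt')\,p_{ij}^+(\bt'),
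\]
where every linear factor of $p_{ij}^0$ involves both tuples.
For inner arrows $i\to j\to l$, the maps
\[
A_iA_jL_j'=A_iL_i'h_i^{-1}h_{ij},\qquad L_iA_iA_j=h_{ij}h_j^{-1}L_jA_j,\qquad L_iA_iA_jA_lL_l'=h_{ij}h_j^{-1}h_{jl}
\]
have polynomial entries.
Elements of $\cU$ are invertible over the polynomial ring.
By unique factorization, it follows that
\[
B_{ij}=\frac{p_{ij}^-}{p_i}A_iL_i',\qquad B_{ij}'=\frac{p_{ij}^+}{p_j}L_jA_j,\qquad\text{and}\qquad\frac{p_{ij}^+\,p_{jl}^-}{p_j}
\]
are polynomial.

Next, multiply out the elements of $\cU$ in \eqref{e:chain} from left to right.
For each $\gamma\in\Gamma$ and each of the finitely many maps $g=p_ih_i^{-1}$ and $g=h_{ij}/p_{ij}$, fix an identity $\gamma g=c\,\Theta(\ell)\gamma'$.
By Lemma~\ref{l:group}(1) the arguments of $\Theta$ add up.
So for $m\ge2$,
\begin{equation}\label{e:run}
A_{i_1}(\bt_1)\cdots A_{i_m}(\bt_m)
=\prod_{\nu=1}^{m-1}q_\nu(\bt_\nu,\bt_{\nu+1})\cdot
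B_{i_1i_2}(\bt_1)\,\Theta\Big(\sum_{\nu=1}^m\ell_\nu(\bt_\nu)\Big)\gamma\,B'_{i_{m-1}i_m}(\bt_m).
\end{equation}
The $q_\nu$ are nonzero split polynomials, the $\ell_\nu$ are affine, and both come from finite lists.
A deterministic finite automaton that remembers the current element of $\Gamma$ and the previous letter, and looks one letter ahead, knows $q_\nu$ and $\ell_\nu$ at position $\nu$.
It knows $\gamma$ at the end of the run.

We call $B_{i_1i_2}(\bt)\Theta(\bs)\gamma B'_{i_{m-1}i_m}(\bt')$, with free variables $\bt,\bs,\bt'$, the \defi{shape} of the run.
The shape of a run of length one is its letter.
There are finitely many shapes, and they belong to $\cF$.

\emph{Step 3: lowering the rank.}
Up to a scalar rational function, a shape is a product that begins with the first letter of its run and ends with the last one.
Suppose the shapes of $n+1$ consecutive runs had a product of rank $r$.
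Then consecutive runs would be joined by arrows, and by maximality none of these arrows would be inner.
We would have a path through $n+1$ different strongly connected components, which is impossible.

Let $\cA'$ consist of the products of $n+1$ shapes that have rank less than $r$.
Let $\cE'$ consist of the products of at most $n$ shapes followed by a member of $\cE$.
By induction there is an automaton $\mathcal B'$ for $\cA'$ and $\cE'$.

\emph{Step 4: the automaton.}
Cut a word in $\cA^*\cE$ from the left into segments of $n+1$ runs.
The remaining runs, of which there are at most $n$, form the last segment together with the final letter.
Each segment determines a letter $A'$ of $\cA'$, or of $\cE'$ for the last segment.
By \eqref{e:run}, the product along the segment is the product of the \emph{local factors} $q_\nu$ with $A'(\bt')$.
Here $\bt'$ is a sum of affine contributions, one from each position of the segment.

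At the start of each segment, the new automaton guesses the edge that $\mathcal B'$ takes next.
Let this edge have label $A'$ and instruction $(\delta,C)$.
At each position, the automaton applies the linear part of $\delta$ to the contribution of that position, and adds the result to the counters of $\mathcal B'$.
At the last position of the segment it checks that $A'$ is the correct letter, adds $\delta(0)$, applies the weight of the edge, and releases $C$.
Initial and terminal weights are those of $\mathcal B'$.

Each linear factor of $q_\nu$ is accumulated in a spare counter at positions $\nu$ and $\nu+1$, and is released at position $\nu+1$.
Two finite sets of spare counters, used alternately, suffice.
The constant factor of $q_\nu$ goes into an edge weight.
The look-ahead is guessed and then verified.

The accepting paths for a word now correspond bijectively to the accepting paths of $\mathcal B'$ for its sequence of segment letters.
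So the new automaton is unambiguous, and it computes the required value.
In the constant case there are no variables, and no counter is ever introduced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:db}]
Apply Lemma~\ref{l:rank} to $\cA=(\mu(x))_{x\in X}$, with $\cE$ consisting of the identity matrix.
These letters have no variables, so all increments are rational constants.
Discard the states that lie on no accepting path.
By unambiguity, at most one edge labeled by $\cE$ leaves any state.
Turn these edges into terminal weights and instructions, and clear denominators as explained after Definition~\ref{d:counter}.
\end{proof}

\section{Assembling the proofs}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
The implication (d)$\,\Rightarrow\,$(b) is the constant case of Proposition~\ref{p:db}.
Under (b), each nonzero coefficient is a product of weights, which gives (a).
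By Lemma~\ref{l:easy}, (a) implies (c), and (c) implies (e).

Let $M$ be suitable for $\mu(y)$ and put $s(n)=S(xy^{Mn}x')$.
This is a non-degenerate exponential polynomial.
Suppose that it is not of the form $c\lambda^n$.
In characteristic $0$, Proposition~\ref{p:zero} gives $\omega_S(n)\gg n/\log n$.
In positive characteristic, Proposition~\ref{p:pos} gives $\rho_S(n)\gg n$.
Thus (c) implies (d) in the first case, and (e) implies (d) in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:ad} and~\ref{p:db} give (a)$\,\Rightarrow\,$(d)$\,\Rightarrow\,$(b).
Along a path labeled by $w$, every counter is $O(|w|+1)$.
So (b) implies (c), with $G$ generated by $-1$ and the weights.
Finally, (c) implies (a) by Lemma~\ref{l:easy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:tri}]
The three growth rates exclude each other.
Suppose that (3) fails, so that $\liminf\omega_S(n)/n=0$.
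In positive characteristic, Lemma~\ref{l:easy} and Theorem~\ref{t:gap} give (1).
In characteristic $0$, Theorem~\ref{t:main} gives an automaton with counters, and Lemma~\ref{l:easy} gives $\omega_S(n)\ll n/\log n$.
By Theorem~\ref{t:gap}, either (1) holds, or $\omega_S(n)\gg n/\log n$ and counters are necessary.

For $R=\Z$, the largest of $m$ distinct primes is $\gg m\log m$, which gives the lower bounds.
The upper bound in case (2) follows from (c) of Theorem~\ref{t:main}.
\end{proof}

\end{document}
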